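\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cU}{\mathcal U}\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N_{klt}(d,\Phi,\leq u,v)}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\par\medskip\textsl{Step} #1.\ }

\begin{document}
\title{BOUNDEDNESS OF KLT MINIMAL MODELS UP TO DEFORMATION}
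\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klt good minimal models of fixed dimension and Iitaka volume can be unbounded even when the base and the general fiber of the Iitaka fibration are fixed. We prove that they are locally trivial deformations of the members of a bounded family, provided that the coefficients lie in a DCC set of real numbers and that some relatively ample divisor has a bounded numerical class on the geometric generic fiber. In particular, they have finitely many homeomorphism types. There is no restriction on the Kodaira dimension or on the type of the fiber. The models with a multisection of bounded degree are themselves bounded, which proves a conjecture of M.~Zhu on stable minimal models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\C$ throughout.

A good minimal model $(X,B)$ comes with its Iitaka fibration $f:X\to Z$. The base is of log general type and the general fiber is log Calabi--Yau, and boundedness theorems are available for both \cite{Bir21a,Bir23}. It remains to understand how much freedom there is in assembling $X$ from these two pieces. Birkar's stable minimal models \cite{Bir22} rigidify the problem by adding a divisor $A$. M.~Zhu \cite{ZhM} bounded them, with real coefficients, when all the numbers $(K_X+B)^i\cdot A^{d-i}$ are bounded. He conjectured that for the underlying pairs this assumption is unnecessary.

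\begin{conj}[{\cite[Conjecture 1.3]{ZhM}}]\label{conj}
Fix $d\in\mathbb N$, $u,v\in\R^{>0}$ and a DCC set $\Phi\subset\R^{\geq0}$. Consider projective klt pairs $(X,B)$ of dimension $d$ such that $K_X+B$ is semi-ample of Iitaka volume $v$, with Iitaka fibration $f$. Suppose there is an $f$-ample $A\geq 0$ of volume at most $u$ on the general fiber, and that the coefficients of $B$ and $A$ lie in $\Phi$. Then the pairs $(X,B)$ form a bounded family.
\end{conj}

For rational coefficients, Jiao \cite{Jia22} proved birational boundedness, and Hashizume and Hattori \cite{HH23} treated the case $\dim Z=1$. Jiang, Jiao and Zhu \cite{JJZ} proved boundedness in codimension one, and boundedness when the fiber has irregularity zero. H.~Zhu \cite{ZhH} recently removed the assumption on the irregularity for finite rational coefficient sets. For slc models with fixed volume polynomial, see \cite{Bir22,HLS}.

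All these results require a divisor \emph{on $X$} with controlled coefficients and bounded degree on the fiber. This is a global arithmetic condition, and it excludes many minimal models. For instance, over a fixed curve of genus at least two there are smooth isotrivial elliptic surfaces of fixed Iitaka volume whose least multisection degree is arbitrarily large \cite[Example 3.1]{Fil24}. They are unbounded. Kodaira's theory of elliptic surfaces \cite{Kod63} suggests that the correct general statement is boundedness up to deformation. We prove this in every dimension, under a hypothesis on a single numerical class of the fiber.

\begin{definition}
Let $\cN$ be the set of projective klt pairs $(X,B)$ such that
\begin{itemize}
\item $\dim X=d$ and the coefficients of $B$ lie in $\Phi$,
\item $K_X+B$ is semi-ample of Iitaka volume $v$, and defines $f:X\to Z$ with geometric generic fiber $F$, and
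\item some $f$-ample $\R$-divisor $A$ satisfies $A|_F\equiv N$, where $N\geq0$ is an $\R$-Cartier divisor \emph{on $F$} with coefficients in $\Phi$ and $\vol(N)\leq u$.
\end{itemize}

A projective pair $(X',B')$ over $Z$ is a \emph{twist} of $(X,B)$ if they are the fibers over $1$ and $0$ of a proper holomorphic family $(\cX,\mathcal B)\to Z\times\C$ which is isomorphic over $V\times\C$ to $(X,B)|_{f^{-1}V}\times\C$ for each $V$ in an analytic open cover of $Z$.
\end{definition}

Nothing is assumed about the coefficients of $A$, and $N$ need not come from $X$. A twist is a locally trivial deformation. It changes neither the singularities of $(X,B)$ nor any fiber of $f$.

\begin{thm}\label{main1}
Let $d\in\mathbb N$, $u,v\in\R^{>0}$, and let $\Phi\subset\R^{\geq0}$ be a DCC set. There is a bounded family of pairs which contains a twist of every member of $\cN$.
\end{thm}

\begin{cor}\label{cor}
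For $(X,B)\in\cN$, the couples $(X,\Supp B)$ have finitely many homeomorphism types. The smooth varieties $X$ among them have finitely many deformation types.
\end{cor}

After adding $1$ to $\Phi$, the condition on $A$ is automatic if $F$ has Picard number one and lies in a bounded family. In particular it is automatic in Kodaira dimension $d-1$. The next theorem shows that the degree of multisections is the only obstruction to boundedness itself.

\begin{thm}\label{main2}
In the setting of Theorem \ref{main1}, the members of $\cN$ for which $f$ has a rational multisection of degree at most a given number form a bounded family. Moreover, Conjecture \ref{conj} holds.
\end{thm}

Both theorems follow from a result on log Calabi--Yau fibrations.

\begin{definition}
A \emph{$(d,r,\epsilon,u)$-fibration} is a contraction $f:(X,B)\to Z$ of normal projective varieties such that
\begin{itemize}
\item $(X,B)$ is $\epsilon$-lc of dimension $d$, and $K_X+B\sim_\R f^*L$,
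\item $Z$ has a very ample divisor $H$ with $H^{\dim Z}\leq r$ and $H-L$ pseudo-effective,
\item some $f$-ample $\R$-divisor $A$ satisfies $A|_F\equiv N$ on the geometric generic fiber, where $N\geq0$ and $\vol(N)\leq u$, and
\item the nonzero coefficients of $B$ and $N$ are at least $\epsilon$.
\end{itemize}
\end{definition}

\begin{thm}\label{main3}
Fix $d,r\in\mathbb N$ and $\epsilon,u\in\R^{>0}$, and consider $(d,r,\epsilon,u)$-fibrations.
\begin{enumerate}
\item Those whose generic fiber has a closed point of degree at most $r$ form a bounded family.
\item Suppose that, over the generic point of each prime divisor $S\subset Z$, some component of $f^*S$ has multiplicity at most $r$. Then $(X,B)$ has a twist in a fixed bounded family. If moreover $H^1(Z,R^1f_*\cO_X)=0$, then $(X,B)$ itself lies in this family.
\end{enumerate}
\end{thm}

Part (1) contains the main theorem of \cite{ZhH}. The closest earlier work on part (2) is that of Engel, Filipazzi, Greer, Mauri and Svaldi \cite{EFGMS}. Following Dolgachev and Gross \cite{DG94}, they study Tate--Shafarevich groups of abelian fibrations on $K$-trivial varieties, and they obtain finitely many deformation classes of Lagrangian fibered primitive symplectic varieties. Here the fiber is an arbitrary klt Calabi--Yau pair, the total space need not be $K$-trivial, and the given model $X$ is deformed without any birational modification.

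We do not remove the hypothesis on the class $A|_F$. When $Z$ is a point, doing so would include Yau's finiteness problem for Calabi--Yau manifolds. The proofs do not use the general abundance conjecture or the cone conjecture.

\medskip
\paragraph{\textbf{Sketch of proofs}}
The hypothesis on $N$ gives a Galois invariant very ample class $a$ of bounded degree on $F$. The line bundles in this class form a torsor $\tau$ under the Picard variety of the generic fiber.

Suppose first that $\tau$ has bounded order. We combine Viehweg's fiber product argument \cite{Vie95} with the bootstrapping of Popa and Schnell \cite{PS14} to find a bounded birational model with the same generic fiber as $X$. To recover $X$ from it we must control $A$, although the Picard number may jump on a dense set of members of the bounded family. A Hodge theoretic argument shows that the extra classes which occur are numerically trivial over $Z$. Translations, used as in \cite{Kaw97}, then move $A$ into a fixed polyhedral cone, which gives finitely many ample models. A similar polytope appears in \cite{JJZ}.

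In general we bound the topology of the family of Picard varieties. It follows that a bounded multiple of $\tau$ comes from a class with rational coefficients. The main point is to realize every such class by a deformation of $X$ itself. Using a theorem of Takegoshi, we identify $R^1f_*\cO_X$ with a sheaf of vector fields on $X$ over \emph{all} of $Z$, including the points where $Z$ is singular or $f$ is not flat. A weight argument extends the class over $Z$, up to a divisor class which does not affect the torsor. Regluing $X$ by the flows of the resulting vector fields gives a projective twist for which $\tau$ has bounded order.

\section{Preliminaries}

\subsection{Notation}
For a $(d,r,\epsilon,u)$-fibration put $s=\dim Z$, $n=d-s$ and $K=\C(Z)$. The generic fiber is $X_\eta$, and $F=X_\eta\times_K\overline K$. A number is \emph{bounded} if it is bounded in terms of the fixed constants. A set of pairs is bounded if the couples $(X,\Supp B)$ are.

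Write $D\preceq D'$ if $D'-D$ is $\R$-linearly equivalent to an effective divisor. Replacing $H$ by $2H$, we assume that $H-L$ is big, so $L\preceq H$. The ramification formula for a finite projection to $\mathbb P^s$ gives $-K_Z\preceq(s+1)H$. In intersection numbers we write $H$ for its pullbacks.

We assume $\epsilon\leq1$. We also assume $s>0$, since the case $s=0$ is Theorem \ref{birkar}(1). If $n=0$, the conditions on $F$ are empty and the arguments apply with the zero divisor on $X_\eta$.

\subsection{Results from birational geometry}
\begin{thm}[Birkar]\label{birkar}
Let $(F,B_F)$ be a projective $\epsilon$-lc pair of dimension $n$ with $K_F+B_F\sim_\R0$.
\begin{enumerate}
\item Let $N\geq0$ be nef and big with $N^n\leq u$, and let the nonzero coefficients of $B_F$ and $N$ be at least $\epsilon$. Then $(F,\Supp(B_F+N))$ is bounded.
\item There is $m=m(n,\epsilon)$ such that $|mD|$ is birational for every big Weil divisor $D$.
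\item Let $P$ be very ample with $P^n\leq w$. There is $\lambda=\lambda(n,\epsilon,w)\in(0,1]$ such that $(F,B_F+\lambda\Gamma)$ is klt whenever $0\leq\Gamma\sim_\R P$.
\end{enumerate}
\end{thm}
Part (1) is \cite[Theorem 6.2]{Bir23}. Part (2) is \cite[Theorem 1.1]{Bir23}, applied on a minimal model of $D$. Part (3) is \cite[Theorem 1.8]{Bir21b}, since $B_F\preceq(n+1)P$.

\begin{thm}[{\cite{Kol86}, \cite[Theorem 6.3]{Fuj11}}]\label{kollar}
Let $(Y,\Delta)$ be a projective klt pair, $g:Y\to Z$ a surjective morphism, and $Q\sim_\R K_Y+\Delta+g^*E$ a Cartier divisor. Then the sheaves $R^ig_*\cO_Y(Q)$ are torsion free. If $E$ is ample, they have no higher cohomology.
\end{thm}

\begin{thm}\label{models}
Let $W\to Z$ be a projective contraction with $W$ smooth, and let $\mathcal C$ be a rational polytope of klt boundaries on $W$. Suppose each $\Theta\in\mathcal C$ has a good minimal model over some dense open subset of $Z$. Then the divisors $K_W+\Theta$ have ample models over $Z$, and only finitely many occur.
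\end{thm}
Good minimal models over $Z$ exist by \cite[Theorem 1.1]{HX13} and \cite[Theorem 1.2]{Has19}. Given their existence, finiteness is the usual decomposition of the polytope; see \cite[Theorem 3.4]{SC11} and \cite[Section 2]{MZ23}.

\begin{lem}\label{descent}
Let $\pi:W\to Y$ be a projective birational morphism onto a normal variety. Let $(W,\Delta)$ be log smooth and sub-klt, with $\pi_*\Delta\geq0$ and $K_W+\Delta\equiv_Y0$. Then $(Y,\pi_*\Delta)$ is klt, and every $\R$-divisor on $W$ which is numerically trivial over $Y$ is the pullback of an $\R$-Cartier divisor.
\end{lem}
\begin{proof}
Raise the coefficients of the exceptional divisors to numbers close to $1$, and run an MMP over $Y$ \cite{BCHM}. By the negativity lemma it ends with a small modification of $Y$. Divisors numerically trivial over $Y$ descend along each step, and then to $Y$ by the base point free theorem. This applies in particular to $K_W+\Delta$.
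\end{proof}

\subsection{The generic fiber}\label{generic}
Let $(Y,B_Y)$ be a projective klt Calabi--Yau pair over a field of characteristic zero. Then $G=\Aut^0(Y,\Supp B_Y)$ is an abelian variety of the same dimension as $J=\Pic^0_Y$; see \cite[Section 4]{Amb05} and \cite{Xu20}. An $\R$-Cartier divisor $D$ gives
$$\phi_D\in\Hom(G,J)_\R,\qquad \phi_D(g)=g^*D-D,$$
which depends only on its numerical class. Let $o:G\to Y$ be a general orbit map; it is finite. If $D$ is big, then $o^*\circ\phi_D:G\to\widehat G$ is given by the ample class $o^*D$. Hence $o^*:J\to\widehat G$ is an isogeny, and $\phi_D$ has an inverse in $\Hom(J,G)_\R$.

Apply this to $X_\eta$. Write $B$ as a convex combination of rational klt boundaries $B_i$ with the same support and with $K_X+B_i\sim_\Q f^*L_i$. Since $G$ has no nontrivial characters, it fixes the pluricanonical forms defining these equivalences. In particular, each $g\in G(K)$ is a crepant birational self-map of $(X,B)$.

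\begin{lem}\label{class}
For a $(d,r,\epsilon,u)$-fibration, $N^n$ is bounded away from zero. There is a Galois invariant class $a\in\NS(F)$ of very ample divisors such that $a^n$, $N\cdot a^{n-1}$ and the degrees of $\phi_a$ and $o^*$ are bounded.
\end{lem}
\begin{proof}
By Theorem \ref{birkar}(1) there is a very ample $P$ on $F$ with $P^n$ and $N_{\rm red}\cdot P^{n-1}$ bounded. Let $P_1$ be the free part, on a resolution, of the birational system $|mN_{\rm red}|$. Since $P_1\cdot P^{n-1}$ is bounded, so is $P_1^{n-1}\cdot P$, by the Khovanskii--Teissier inequalities. As $P_1^n\geq1$, Siu's criterion shows that $kP_1-P$ is big for a bounded $k$. Thus $RN-P$ is big for a bounded $R\geq1$, and $N^n\geq R^{-n}$.

The numerical class of $N$ is Galois invariant, so $RN-P'$ is big for every conjugate $P'$ of $P$. All mixed intersection numbers of $N$ and these conjugates are therefore at most $R^nu$. Ample line bundles of bounded degree on a bounded family of normal varieties lie in a finite type part of the relative Picard scheme \cite{Kle71}. So the orbit of $P$ in $\NS(F)$ has bounded cardinality. Let $a$ be its sum.

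The graphs of automorphisms preserving $a$ have bounded degree. Hence the groups $G$, with their actions on $(F,a)$, occur in finitely many algebraic families. This bounds the degree of the polarization $o^*\circ\phi_a$.
\end{proof}

Fix such a class $a$, and let $\tau\in H^1(K,J)$ be the class of the torsor $\Pic^a_{X_\eta}$.

\begin{lem}\label{period}
\begin{enumerate}
\item There is a bounded $m_0$ such that $m_0\tau$ vanishes over every field $K'\supset K$ with $X_\eta(K')\neq\emptyset$.
\item If $m\tau=0$, then $X_\eta$ has a very ample Cartier divisor of class $m'a$, with $m'$ bounded in terms of $m$.
\end{enumerate}
\end{lem}
\begin{proof}
A $K'$-point gives an orbit map $o$ over $K'$. It sends $\tau$ to the torsor of line bundles on $G$ of class $o^*a$. Twice this torsor is trivial, because the Poincar\'e bundle pulls back to a $K'$-rational line bundle of class $2o^*a$. The bound on $\deg o^*$ gives (1).

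In (2), $\Pic^{ma}_{X_\eta}$ has a $K$-point. The corresponding line bundle on $F$ is a $G$-translate of a very ample one. Its linear system descends to a Brauer--Severi variety of bounded dimension $k-1$, so its $k$-th power descends to $X_\eta$.
\end{proof}

\subsection{Classes vanishing on the general fiber}
Let $h:W\to Z$ be a contraction with $W$ smooth and projective. Let $\mathsf L(W)\subset H^2(W,\Q)$ be the space of classes vanishing on the general fiber, and $\mathsf L_0(W)$ the space of classes vanishing on every fiber. Both are Hodge substructures.

\begin{lem}\label{hodge}
If $R^2h_*\cO_W$ is torsion free, then $\mathsf L(W)/\mathsf L_0(W)$ is of type $(1,1)$. Hence $\mathsf L_0(W)$ has a complement in $\mathsf L(W)$ spanned by divisor classes.
\end{lem}
\begin{proof}
Let $\alpha\in\mathsf L(W)^{0,2}\subset H^2(W,\cO_W)$. Its image in $H^0(Z,R^2h_*\cO_W)$ vanishes generically, so it is zero. Thus $\alpha$ vanishes on a resolution of each component of each fiber. By \cite[III, Proposition 8.2.7]{Del} it vanishes on each fiber. The last assertion follows from semisimplicity and the Lefschetz $(1,1)$ theorem.
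\end{proof}

For a $(d,r,\epsilon,u)$-fibration, the lemma applies to every smooth $W$ birational to $X$ over $Z$, since $R^2h_*\cO_W=R^2f_*\cO_X$ is torsion free by Theorem \ref{kollar}. It also applies to resolutions of $Z$, which has rational singularities by \cite[Theorem 0.2]{Amb05}.

To \emph{refine} a variety $T$ will mean to replace it by a connected finite \'etale cover of a smooth dense open subset.

\begin{lem}\label{extend}
Let $\cW\xrightarrow{h}\cZ\xrightarrow{p}T$ be a projective family of contractions, with $\cW$ smooth over $T$. Suppose $R^2h_{t*}\cO_{W_t}$ is torsion free for a dense set of $t$. After refining $T$, the spaces $\mathsf L_0(W_t)$ form a local system, and there are finitely many divisors on $\cW$ whose classes span a complement of $\mathsf L_0(W_t)$ in $\mathsf L(W_t)$ for every $t$.
\end{lem}
\begin{proof}
By proper base change, $\mathsf L_0(W_t)$ is the stalk of the kernel of $R^2(ph)_*\Q\to p_*R^2h_*\Q$. This constructible sheaf is a local system after shrinking $T$, and the same holds for $\mathsf L$. Both are variations of Hodge structure. The orthogonal complement of $\mathsf L_0$ in $\mathsf L$ is of type $(1,1)$ at one point by Lemma \ref{hodge}, hence everywhere. Its monodromy is therefore finite, and we may assume it trivial. Its sections are then classes of $\Q$-divisors on $\cW$, by the global invariant cycle theorem \cite[II, Section 4]{Del} and the Lefschetz theorem.
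\end{proof}

\section{Bounded models with the same generic fiber}

\subsection{Generation over the generic point}
The following variant of an argument in \cite{PS14} needs no control of the vertical singularities.

\begin{lem}\label{generate}
Let $Z$ be a normal projective variety of dimension $s$ and $H$ a very ample divisor. Let $g:Y\to Z$ be a dominant morphism from a smooth quasi-projective variety. Assume that $Y_\eta$ is open in a normal projective variety $\overline Y_\eta$, with complement of codimension at least two. Let $P$ be a divisor and $\Delta\geq0$ an $\R$-divisor on $Y$ such that
\begin{itemize}
\item $K_Y+\Delta\sim_\R\lambda P+cg^*H$, where $0<\lambda\leq1$ and $c\geq0$, and
\item on $\overline Y_\eta$, the closure of $P$ is Cartier and base point free, and the closure of $\Delta$ is a klt boundary.
\end{itemize}
Then $H^0(Y,P+lg^*H)$ spans $H^0(Y_\eta,P)$ over $\C(Z)$ for every integer $l\geq(c+s+1)/\lambda$.
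\end{lem}
\begin{proof}
Let $t\geq0$ be the least integer for which the spanning statement holds. Let $\Theta\sim P+tg^*H$ be a general member of a finite dimensional spanning system. By Bertini's theorem, $\Delta_1=\Delta+(1-\lambda)\Theta$ is klt on $\overline Y_\eta$. With $c_1=c+(1-\lambda)t$ we have
$$K_Y+\Delta_1\sim_\R P+c_1g^*H.$$

Take a smooth projective model $g':Y'\to Z$ which dominates a compactification of $Y$, and whose generic fiber dominates $\overline Y_\eta$. Choose a divisor $P'$ on $Y'$ which is the pullback of $P$ over $Y$ and over $\overline Y_\eta$. Extending the displayed equivalence gives $\Delta'$ with $K_{Y'}+\Delta'\sim_\R P'+c_1g'^*H$. It is the crepant pullback of $\Delta_1$ over $Y$ and over $\overline Y_\eta$. We may assume that its support has simple normal crossings.

Put $Q=P'-\lfloor\Delta'\rfloor$. Then
$$Q+lg'^*H\sim_\R K_{Y'}+\{\Delta'\}+(l-c_1)g'^*H.$$
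By Theorem \ref{kollar} and Castelnuovo--Mumford regularity, $g'_*\cO(Q)\otimes\cO(lH)$ is globally generated for $l>c_1+s$. Its sections give sections of $P+lg^*H$ on $Y$, because $\Delta_1\geq0$. They span $H^0(Y_\eta,P)$, because $\lfloor\Delta'\rfloor\leq0$ on the generic fiber. Hence $t\leq c+(1-\lambda)t+s+1$.
\end{proof}

\subsection{Birational boundedness}
\begin{thm}\label{birational}
Let $f:(X,B)\to Z$ be a $(d,r,\epsilon,u)$-fibration. Let $D$ be a very ample divisor on $X_\eta$ with $D^n\leq w$, and put $\rho=h^0(X_\eta,D)\leq w+n$. Then there are a normal projective $\overline X$ birational to $X$ over $Z$ and an ample Cartier divisor $M$ on it such that
\begin{enumerate}
\item $\overline X_\eta=X_\eta$ and $M|_{X_\eta}\sim\rho D$, and
\item the data $(\overline X,\overline\Sigma,M)\to Z$ form a bounded family, where $\overline\Sigma$ is the union of the transform of $\Supp B$ and the divisors exceptional over $X$.
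\end{enumerate}
\end{thm}
\begin{proof}
\step1 In this step we construct $\overline X$. Denote the closure of $D$ in $X$ again by $D$, and put $\mathcal V=f_*\cO_X(D)$. Choose a smooth open $Z^\circ\subset Z$, with complement of codimension at least two, over which $f$ is flat and $\mathcal V$ is locally free. Write $\det\mathcal V=\cO(\Xi)$ there. Let $X^\circ$ be the smooth locus of $f^{-1}Z^\circ$.

The $\rho$-fold fiber product of $X^\circ$ over $Z^\circ$ is an integral local complete intersection. Let $Y^\nu$ be its normalization, $Y$ the smooth locus of $Y^\nu$, and $p_i$, $g$ the projections to $X^\circ$ and $Z$. The map $\det\mathcal V\to\mathcal V^{\otimes\rho}$ gives an effective divisor
$$\Gamma\sim P:=\textstyle\sum p_i^*D-g^*\Xi.$$
If $E\geq0$ is the conductor, then
$$K_Y+E+\textstyle\sum p_i^*B\sim_\R g^*(\rho L-(\rho-1)K_Z).$$
The divisor in parentheses is $\preceq\rho(s+2)H$. By Theorem \ref{birkar}(3), applied to the $\epsilon$-lc pair $(F^\rho,\sum p_i^*B_F)$, we can add $\lambda\Gamma$ for a fixed $\lambda>0$ and remain klt on the generic fiber. So Lemma \ref{generate} gives a bounded $l_0$ such that the sections of $P+l_0g^*H$ span $H^0(X_\eta,D)^{\otimes\rho}$.

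These sections extend to $Y^\nu$. The diagonal lifts to a morphism $X^\circ\to Y^\nu$, since $X^\circ$ is normal and the diagonal meets the smooth locus of the product. Pulling back, we obtain finitely many sections of $\rho D-f^*\Xi+l_0f^*H$ on $X^\circ$ which embed $X_\eta$. Let $\overline X$ be the normalization of the closure of the image in $\mathbb P^k\times Z$, and let $M$ be the pullback of $\cO(1)\boxtimes\cO(H)$. Then (1) holds. With $l=l_0+1$, the transform $M_X$ of a general member of $|M|$ satisfies
$$f^*H\preceq M_X,\qquad M_X|_{X^\circ}\preceq\rho D-f^*\Xi+lf^*H.$$

\step2 We bound $\vol(M_X)$. Let $M'$ be $1/k$ times the free part of $|kM_X|$ on a resolution, and put $e_i=M'^{d-i}\cdot H^i$. By Fujita approximation it suffices to bound $e_0$ independently of $k$. The number $e_s=\rho^nD^nH^s$ is bounded, and the Khovanskii--Teissier inequalities give $e_0\leq e_s(e_{s-1}/e_s)^s$. So it suffices to bound $e_{s-1}/e_s$.

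Let $C\subset Z^\circ$ be the intersection of $s-1$ general members of $|H|$. Then $X_C$ is normal and $f_*\cO_{X_C}(D)=\mathcal V|_C$. Suppose $e_{s-1}>(n+1)\rho j\,e_s$ for a positive integer $j$. By Siu's criterion, $M'-\rho jH$ is big on the preimage of $C$. Choose a divisor $\Xi'$ on $C$ of degree
$$\left\lfloor\frac{\Xi\cdot C+(\rho j-l)H\cdot C}{\rho}\right\rfloor-1.$$
By Step 1, $D-f^*\Xi'$ is $\R$-linearly equivalent to an effective divisor on $X_C$. Also $K_{X_C}+B|_{X_C}\preceq sf^*H$, with difference pulled back from $C$. Theorem \ref{birkar}(3) and Lemma \ref{generate}, now over $C$, show that $\mathcal V|_C(-\Xi'+l'H)$ is generically generated for a bounded $l'$. Its degree is then nonnegative, which gives $j\leq l+l'+2$.

\step3 Take a log resolution $W$ of $(X,B)$ dominating $\overline X$. Let $\Sigma_W$ be the sum of the exceptional divisors over $X$ and the transform of $B_{\rm red}$. By \cite[Lemma 3.2]{HMX13} and pushforward to $X$,
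$$\Sigma_W\cdot M^{d-1}\leq2^d\vol\big(K_X+B_{\rm red}+(4d+2)M_X\big).$$
A generic projection by $|M|$ gives $-K_X\preceq(d+1)M_X$. Hence
$$K_X+B_{\rm red}\leq\epsilon^{-1}(K_X+B)-(\epsilon^{-1}-1)K_X\preceq\epsilon^{-1}(d+2)M_X.$$
Thus $M^d$ and $\overline\Sigma\cdot M^{d-1}$ are bounded. Boundedness of Chow varieties, followed by stratification and normalization, gives (2).
\end{proof}

\section{Boundedness when the torsor has bounded order}

\begin{thm}\label{bounded}
Fix $m\in\mathbb N$. The $(d,r,\epsilon,u)$-fibrations with $m\tau=0$ form a bounded family.
\end{thm}
\begin{proof}
\step1 By Lemma \ref{period}(2) and Theorem \ref{birational}, we may assume that the models $\overline X$ are fibers of a family $(\overline\cX,\overline\Sigma,M)\to\cZ\to T$, where $M|_F$ is a bounded multiple of $a$. By Noetherian induction we may assume that $T$ is irreducible and that the points $t$ which occur are dense. We may also refine $T$ finitely many times, and we do so without comment to make fixed divisors and morphisms restrict well to all fibers.

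Take a resolution $\cZ'\to\cZ$ and a log resolution $\cW$ of $(\overline\cX,\overline\Sigma)$ mapping to $\cZ'$. Let $\Sigma$ be the sum of the transform of $\overline\Sigma$ and the exceptional divisors. We may assume that $(\cW,\Sigma)$ is log smooth over $T$ and that its strata have irreducible fibers. Each $(X,B)$ is crepant to a sub-pair $(W_t,\Delta^X_t)$, where $\Delta^X$ is supported on $\Sigma$ and $\Delta^X\leq(1-\epsilon)\Sigma$.

The exceptional divisors of log discrepancy at most $1$ over $(W_t,(1-\epsilon)\Sigma_t)$ are toroidal and finite in number. Extract them by blowing up strata. Then \emph{every} crepant birational map $(W_t,\Delta_t^X)\dashrightarrow(X,B)$ is a birational contraction.

\step2 Apply Lemma \ref{extend} to $\cW$ and to $\cZ'$. The class of $K_\cW+\Delta^X$ lies in $\mathsf L_0\otimes\R$ at one point of $T$, hence at all points. So $K_\cW+\Delta^X\equiv_\cZ0$. This is a rational linear condition on the coefficients. For each pattern of signs $-,0,+$ which occurs among the coefficients of the $\Delta^X$, fix a rational $\Delta$ with this pattern, with coefficients less than $1$, and with $K_\cW+\Delta\equiv_\cZ0$. It suffices to treat one pattern.

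Let $Y$ be the generic fiber of $\overline\cX\to\cZ$, and $B_Y$ the image of $\Delta$. By Lemma \ref{descent}, $(Y,B_Y)$ is klt and $K_Y+B_Y\equiv0$. So $K_Y+B_Y\sim_\Q0$ \cite[Theorem 4.2]{Amb05}. Let $G_Y$ and $J_Y$ be the abelian varieties of Subsection \ref{generic}. Choose a smooth dense open $\cU\subset\cZ$ over which
\begin{itemize}
\item $\cZ'\to\cZ$ is an isomorphism,
\item $\overline\cX$ is flat with normal fibers, and $\cW$ is a fiberwise resolution, and
\item $G_Y$ extends to an abelian scheme acting on $(\overline\cX,\overline\Sigma)$.
\end{itemize}
We may shrink $\cU$ finitely many times, keeping every $U_t$ nonempty.

\step3 In this step we extend $A$ to $\cW$. Let $A_W$ be the divisor on $W_t$ obtained by pulling $A$ back to a common resolution and pushing forward.

Let $\mathbb S\subset R^2h_*\Q|_\cU$, where $h:\cW\to\cZ$, be the local system of classes which remain of type $(1,1)$ on all of $\cU$. It has finite monodromy. The prime divisors of bounded $M$-degree in the fibers of $\overline\cX\to\cZ$ over $\cU$ form a finite type family. Stratify it so that their strict transforms in the fibers of $\cW$ vary flatly. Remove from $\cU$ the closures of the images of the strata which do not dominate. The classes of these strict transforms then lie in $\mathbb S$, as do the classes of the exceptional divisors.

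By Lemma \ref{class} the components of $N$ have bounded degree. Hence for general $z\in U_t$ the class of $A_W|_{W_z}$ lies in $\mathbb S_z\otimes\R$. It is invariant under $\pi_1(U_t)$. Refine $T$ so that the finite Galois cover trivializing $\mathbb S$ has connected fibers over $T$. Then $\pi_1(U_t)$ and $\pi_1(\cU)$ act on $\mathbb S_z$ through the same group. So this class is the restriction of an $\R$-divisor on $\cW$, which we take from a fixed finite dimensional space. Its difference with $A_W$ lies in $\mathsf L(W_t)\otimes\R$. By Lemma \ref{extend},
$$A_W\equiv_Z\cD|_{W_t}$$
for some $\cD$ in a fixed finite dimensional rational space $\mathsf V$ of divisors on $\cW$.

After shrinking $\cU$, the classes on $W_z$ which vanish on all fibers of $W_z\to\overline X_z$ form a local system. So $\cD$ is numerically trivial over $\overline\cX_\cU$. By Lemma \ref{descent} we may assume that all elements of $\mathsf V$ descend to $\R$-Cartier divisors on $\overline\cX_\cU$. The same lemma shows that $A_W-\cD|_{W_t}$ induces an $\R$-Cartier divisor on $X$ which is numerically trivial over $Z$. Subtracting it from $A$, we may assume $A_W=\cD|_{W_t}$.

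The divisor $\cD_Y$ is nef, since it is ample on a closed fiber. By Lemma \ref{class}, $\cD_Y\cdot M^{n-1}$ is bounded and $\cD_Y^n$ is bounded away from zero. Thus its numerical class lies in a fixed compact subset of the big cone of $Y$.

\step4 In this step we translate $\cD_Y$ into a fixed polytope. Put $\mathcal K=\C(\cZ)$. The numerically trivial elements of $\mathsf V|_Y$ generate a finite dimensional $\operatorname{End}(J_Y)_\R$-submodule $\mathsf J\subset J_Y(\mathcal K)_\R$, defined over $\Q$. Choose a finitely generated group $\mathsf G\subset G_Y(\mathcal K)$ with $\mathsf G_\R=\Hom(J_Y,G_Y)_\R\cdot\mathsf J$. For every big $D$ on $Y$, the map $\phi_D:\mathsf G_\R\to\mathsf J$ is bijective.

Write $\cD_Y=D_0+\xi$ in $\Pic(Y)_\R$, with $D_0$ in a fixed compact set of big divisors and $\xi\in\mathsf J$. Choose $g\in\mathsf G$ such that $g+\phi_{D_0}^{-1}(\xi)$ lies in a fixed compact subset of $\mathsf G_\R$. Then
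$$g^*\cD_Y=D_0+\phi_{D_0}\big(g+\phi_{D_0}^{-1}(\xi)\big)$$
lies in a fixed compact set of big divisors in a finite dimensional space. So there are fixed effective big $\Q$-Cartier divisors $P_1,\dots,P_k$ on $Y$ with
$$g^*\cD_Y\sim_\R\textstyle\sum p_iP_i,\qquad p_i\geq0,\quad\sum p_i=1.$$
Shrink $\cU$ so that the generators of $\mathsf G$ extend to sections and the $P_i$ extend to $\Q$-Cartier divisors over $\cU$. The fibers over $\cU$ are integral and $\cU$ is smooth, so the equivalence holds over $\cU$ up to a pullback. It therefore restricts to $X_\eta$ for every $t$ and every $g$. Extend the pullbacks of the $P_i$ to effective $\Q$-divisors on $\cW$, with the same names.

\step5 By Subsection \ref{generic}, $g$ induces a crepant birational self-map of $(X,B)$. Compose it with $W_t\dashrightarrow X$, and define $A_W$ by means of this new map. It is still a birational contraction, by Step 1. Now $A_W-\sum p_iP_i|_{W_t}$ is $\R$-linearly equivalent to a vertical divisor.

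A vertical divisor on $W_t$ is the sum of a pullback from $Z'_t$ and a divisor lying over $Z\setminus U_t$. The latter is supported on the restriction of a fixed divisor. By Lemma \ref{extend}, every divisor on $Z'_t$ is numerically equivalent over $Z$ to a combination of finitely many fixed divisors on $\cZ'$. Hence there are fixed vertical prime divisors $V_j$ on $\cW$ with
$$A_W\equiv_Z\big(\textstyle\sum p_iP_i+\sum y_jV_j\big)|_{W_t}.$$
Adding a multiple of the pullback of a fixed effective Cartier divisor on $\cZ$, and enlarging the list of the $V_j$, we may assume $y_j\geq0$.

\step6 Write $\Delta=\Delta^+-\Delta^-$, with $\Delta^\pm\geq0$ having no common components. For small rational $\delta>0$, the boundaries
$$\Theta=\Delta^++\textstyle\sum x_iP_i+\sum x'_jV_j,\qquad0\leq x_i,x'_j\leq\delta,$$
are klt. Each has a good minimal model over an open subset of $\cZ$. Indeed, if all $x_i=0$ then $(Y,B_Y)$ provides one, and otherwise $K_\cW+\Theta$ is big over $\cZ$. By Theorem \ref{models} there are finitely many ample models over $\cZ$. Refine $T$ so that the birational ones, say $\cX_1,\dots,\cX_q$, restrict to the ample models on every $W_t$. This is possible because the defining decomposition into an ample pullback and an effective exceptional divisor restricts to general fibers of a fixed common resolution.

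By Step 5, for small $x>0$ some $\Theta$ as above, with the $x_i$ not all zero, satisfies
$$K_{W_t}+\Theta_t\equiv_Z\Delta_t^-+xA_W.$$
Let $p$ and $q$ be the maps from a common resolution to $W_t$ and $X$. By the negativity lemma, $p^*A_W-q^*A$ is effective. It is $p$-exceptional, hence $q$-exceptional. The components of $\Delta_t^-$ have log discrepancy greater than $1$ for $(X,B)$, so $p^*\Delta_t^-$ is also $q$-exceptional. Thus $X$ is the ample model of $\Delta_t^-+xA_W$ over $Z$.

Birational ample models of this kind depend only on the numerical class, again by the negativity lemma. So $X$ is the fiber over $t$ of some $\cX_i$, and $\Supp B$ lies in the image of $\Sigma_t$.
\end{proof}

\section{Twists of log Calabi--Yau fibrations}

In this section $f:(X,B)\to Z$ is a $(d,r,\epsilon,u)$-fibration and $A_0$ is an ample Cartier divisor on $X$. The numerical bounds play no role until Subsection \ref{order}.

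\subsection{Vertical vector fields}
Let $\mathfrak g$ be the coherent analytic sheaf on $Z$ whose sections over $V$ are the vector fields on $f^{-1}V$ which annihilate $\cO_V$ and are tangent to $\Supp B$. It is torsion free, with generic fiber $\operatorname{Lie}G$. In particular its sections commute. They are complete, because $f$ is proper.

\begin{lem}\label{fields}
Contraction with $c_1(A_0)$ is an isomorphism $\iota:\mathfrak g\to R^1f_*\cO_X$.
\end{lem}
\begin{proof}
At a general point $\iota$ is the differential of the isogeny $\phi_{A_0}$, so $\iota$ is injective. For surjectivity we use the following theorem of Takegoshi \cite[Theorems 4.3 and 5.2]{Tak95}; see also \cite{MT08}. Let $h:Y\to V$ be a proper surjective map from a K\"ahler manifold $(Y,\omega)$ of dimension $d$ to a Stein space. Then every class in $H^1(Y,K_Y)$ is represented by $\omega\wedge\alpha$, where $\alpha$ is a holomorphic $(d-1)$-form with $h^*dz\wedge\alpha=0$ for all holomorphic functions $z$ on $V$.

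We may assume that $B$ is rational. Let $V\subset Z$ be a small affine open set, and take a rational $m$-canonical form on $X_V$ with divisor $-mB$. Let $\pi:Y\to X_V$ be a functorial resolution of the cyclic cover on which this form has an $m$-th root $\Omega$. Since $(X,B)$ is klt, $\Omega$ is holomorphic on $Y$, and $\cO_X\Omega$ is an eigensheaf of $\pi_*\cO(K_Y)$. Hence multiplication by $\Omega$ is injective on $H^1(X_V,\cO)$. Choose an invariant K\"ahler form $\omega$ in the class of $k\pi^*A_0-E$, where $E$ is exceptional and $k\gg0$.

Let $\beta\in H^1(X_V,\cO)$, and write $\beta\Omega=[\omega\wedge\alpha]$ as above. Projecting to an eigenspace, we may assume that $\alpha$ has the same character as $\Omega$. Then $\alpha=\xi\lrcorner\,\Omega$ for a meromorphic vector field $\xi$ on $X_V$, and $\xi$ annihilates $\cO_V$.

Consider a general point of a prime divisor $\{x_1=0\}$ whose coefficient in $B$ is $b\in[0,1)$. Up to a unit, $\Omega=x_1^{-b}dx_1\wedge\dots\wedge dx_d$. Write $\xi=\sum\xi_i\partial/\partial x_i$. Since $\alpha$ is holomorphic on the cover,
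$$\operatorname{ord}_{x_1}\xi_1\geq b,\qquad\operatorname{ord}_{x_1}\xi_i>b-1\quad(i>1).$$
So $\xi$ is holomorphic in codimension one and tangent to $\Supp B$. By normality, $\xi\in\mathfrak g(V)$.

The field $\xi$ lifts to the cover and to its functorial resolution, where it is tangent to $E$. Thus $\xi\lrcorner\,c_1(E)=0$, and $[\omega\wedge\alpha]$ is a nonzero constant times $\iota(\xi)\Omega$. Hence $\beta$ lies in the image of $\iota$.
\end{proof}

\subsection{Construction of twists}
Let $U\subset Z$ be a smooth dense open set over which $G$ extends to an abelian scheme, with local system of lattices $\Lambda_G$. Let $\gamma\subset U$ be a disjoint union of small loops, one around a general point of each divisorial component of $Z\setminus U$. The sheaf of torsion sections is $\Lambda_G\otimes\Q/\Z$, so there is a homomorphism
$$H^1(U,\Lambda_G\otimes\Q)\to H^1(K,G),\qquad c\mapsto\overline c.$$
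It is compatible with shrinking $U$ and with isogenies. It kills the topological classes of the elements of $G(K)_\Q$, since their reductions modulo $\Z$ are Kummer classes. We use the same notation for $J$.

\begin{thm}\label{twist}
Let $c\in H^1(U,\Lambda_G\otimes\Q)$ vanish on $\gamma$. Then $(X,B)$ has a twist $(X',B')$ whose generic fiber is the form of $X_\eta$ defined by $\overline c$. It is again a $(d,r,\epsilon,u)$-fibration, with the same $L$, $F$ and $N$. If $H^1(Z,R^1f_*\cO_X)=0$, it is isomorphic to $(X,B)$.
\end{thm}
\begin{proof}
\step1 In this step we extend the class over $Z$. Let $W\to X$ be a resolution and $h:W\to Z$ the induced map. Shrink $U$ so that $h$ is smooth over $U$; the hypothesis on loops is preserved. Since $X$ has rational singularities, $R^1h_*\Q=R^1f_*\Q$. Use $\phi_{A_0}$ to identify this sheaf with $\Lambda_G\otimes\Q$ over $U$. The Leray spectral sequence over $U$ degenerates, so
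$$H^1(U,R^1h_*\Q)=\ker\big(H^2(W_U,\Q)\to H^2(W_z,\Q)\big)/h^*H^2(U,\Q)$$
for $z\in U$. This gives the left side a mixed Hodge structure.

Let $C\subset Z$ be a general complete intersection curve and $C^\circ=C\cap U$. The map $\pi_1(C^\circ)\to\pi_1(U)$ is onto, so restriction to $C^\circ$ is an injective morphism of mixed Hodge structures. The class $c|_{C^\circ}$ vanishes around each puncture. By the local invariant cycle theorem it extends to $H^1(C,R^1h_*\Q)$, and therefore lifts to $H^2(W_C,\Q)$. So it has weight at most $2$. By strictness $c$ has weight at most $2$, and it is the restriction of a class in $\mathsf L(W)$.

By Lemma \ref{hodge} this class is the sum of a divisor class and a class $\zeta\in\mathsf L_0(W)$. The divisor class restricts to the topological class of an element of $G(K)_\Q$, so it does not contribute to $\overline c$. The class $\zeta$ has zero image in $H^0(Z,R^2h_*\Q)$, so it defines
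$$\theta\in H^1(Z,R^1f_*\Q)\qquad\text{with}\qquad\overline{\theta|_U}=\overline c.$$

\step2 Represent $\theta$ by a cocycle $\theta_{ij}$ with a common denominator on a finite open cover $\{V_i\}$ of $Z$. Map it to $R^1f_*\cO_X$ by the exponential sequence, and put $\xi_{ij}=\iota^{-1}(\theta_{ij})$. The automorphisms $\exp(t\xi_{ij})$ preserve $B$ and form a cocycle. Gluing the spaces $f^{-1}V_i\times\C$ by them gives a family $(\cX,\mathcal B)\to Z\times\C$ of the required kind. Let $(X',B')$ be the fiber at $t=1$. If $H^1(Z,R^1f_*\cO_X)=0$, then $\xi_{ij}$ is a coboundary and the family is trivial.

\step3 We show that $X'$ is projective. On general fibers, $g_{ij}=\exp(\xi_{ij})$ is a torsion element of $G$. Choose $k$ with $g_{ij}^k=1$ for all $i,j$. Let $\mathcal T$ be the sheaf of abelian groups on $Z$ consisting of the automorphisms of order dividing $k$ which are locally exponentials of sections of $\mathfrak g$. It acts trivially on $R^1f_*\cO_X$, since this sheaf is torsion free and the action is trivial on general fibers.

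Let $P$ be a line bundle on $X$. For $g\in\mathcal T$ the bundle $g^*P\otimes P^{-1}$ is topologically trivial. So its class in $R^1f_*\cO_X^*$ comes from $R^1f_*\cO_X$, and is $\mathcal T$-invariant. Hence $g\mapsto g^*P\otimes P^{-1}$ is a homomorphism, and $g^*P^k\simeq P^k$ locally over $Z$. The lifts of sections of $\mathcal T$ to $P^k$ form a central extension of $\mathcal T$ by $\cO_Z^*$.

Commutators in this extension have order dividing $k$. Thus $\chi(\widetilde g)=\widetilde g^{\,2k}$ is a homomorphism to $\cO_Z^*$, and $\chi(\widetilde g)^{-1}\widetilde g^{\otimes2k}$ defines an action of $\mathcal T$ on $P^{2k^2}$. Consequently $P^{2k^2}$ glues to a line bundle on $X'$, with the same restriction to each fiber over $Z$. Taking $P=A_0$ shows that $X'$ is projective.

Write $A$ as a real combination of Cartier divisors and apply the same construction. This gives a relatively ample $\R$-divisor on $X'$ with the same numerical class on the fibers as $A$. The flows preserve the pluricanonical forms of Subsection \ref{generic}, so $K_{X'}+B'$ is $\R$-linearly equivalent to the pullback of $L$. The conditions on singularities and coefficients are local analytic, so they are preserved.

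\step4 Over a small $U$, the cocycle $g_{ij}$ defines a finite \'etale torsor under $G[k]$, whose class maps to $\overline c$. Take a finite Galois cover $\widetilde Z\to Z$ which trivializes both $G[k]$ and this torsor. Over the preimage of $U$ we obtain an analytic isomorphism between the pullbacks of $X$ and $X'$. In the chart over $V_i$ it is locally the action of a torsion point of $G(\C(\widetilde Z))$. It is therefore meromorphic along the boundary, and algebraic by Chow's theorem. Its Galois cocycle is that of the torsor. This identifies $X'_\eta$.
\end{proof}

\subsection{Reducing the order of the torsor}\label{order}
The strategy of this subsection follows \cite{DG94,EFGMS}.

\begin{lem}\label{topology}
There are a bounded integer $e>0$ and a smooth dense open $U\subset Z$, over which $J$ extends to an abelian scheme, such that $e$ kills the torsion of $H^2(U,\gamma;\Lambda_J)$.
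\end{lem}
\begin{proof}
\step1 By Lemma \ref{class}, $J$ has a polarization of bounded degree. We may fix its type and $q=\dim J>0$. Let $\mathcal A^*$ be the Baily--Borel compactification of the corresponding moduli space, with its ample Hodge $\Q$-line bundle. Let $C$ be the intersection of $s-1$ general members of $|H|$, and let $\ell\geq0$ be the degree of this bundle under $C\to\mathcal A^*$.

Put $\mathcal E=R^1f_*\cO_{X_C}$. By Theorem \ref{kollar}, $H^1(C,\mathcal E(sH))=0$. So Riemann--Roch bounds $\deg\mathcal E$ from below. On the other hand, $\mathcal E$ is the piece $\operatorname{Gr}^0_F$ of Deligne's extension with residue eigenvalues in $[0,1)$ \cite[II, Theorem 2.6]{Kol86}. Therefore
$$-\deg\mathcal E=\ell+\sum_{z\in C}\sum_{i=1}^q\alpha_{z,i},$$
where the $\alpha_{z,i}\in[0,1)$ are the exponents of the local monodromy on this piece. Their denominators are bounded in terms of $q$. The two Hodge pieces are dual, so some $\alpha_{z,i}$ is nonzero whenever the monodromy at $z$ is not unipotent. Hence $\ell$ and the number of such points are bounded.

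A point with nontrivial unipotent monodromy maps to the boundary of $\mathcal A^*$. The boundary is cut out by hypersurfaces of fixed degree, so the bound on $\ell$ also bounds the number of these points.

\step2 Let $U$ be the complement, in the smooth locus of $Z$, of the prime divisors with nontrivial local monodromy. By Step 1 their total degree is bounded, so the pairs $(Z,U)$ form a bounded family. The local system and the period map extend over $U$, so $J$ extends to a polarized abelian scheme there. The graph of $Z\dashrightarrow\mathcal A^*$ has bounded degree, by the bound on $\ell$ and the Khovanskii--Teissier inequalities.

The \'etale covers $U_1\to U$ parametrizing bases of $J[3]$ have fixed degree, so they also form a bounded family. Each has an equivariant map to the fine moduli space with level $3$ structure, whose compactification is finite over $\mathcal A^*$. The graphs of these maps thus have bounded degree. The cover and the equivariant map determine $J\to U$, so these abelian schemes occur in finitely many algebraic families. By generic topological triviality \cite{Ver76}, the triples $(U,\gamma,\Lambda_J)$ have finitely many homotopy types. The lemma follows.
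\end{proof}

\begin{thm}\label{reduce}
Under the multiplicity assumption of Theorem \ref{main3}(2), there is a bounded $m$ such that one of the twists in Theorem \ref{twist} satisfies $m\tau'=0$, where $\tau'$ is the class of $\Pic^a_{X'_\eta}$.
\end{thm}
\begin{proof}
For a prime divisor $S\subset Z$, let $K_S$ be the fraction field of the strict henselization at its generic point. A component of $f^*S$ of multiplicity $k\leq r$ gives a point of $X_\eta$ of degree $k$ over $K_S$ \cite[Section 9.1]{BLR}. By Lemma \ref{period}(1) and corestriction, $m_1\tau$ vanishes over every $K_S$, where $m_1=r!\,m_0$.

Lift $\tau$ to $\widetilde\tau\in H^1(K,J_{\rm tors})$. The N\'eron model shows that $J(K_S)$ has a divisible subgroup of finite index. Hence $J(K_S)\otimes\Q/\Z=0$, and $H^1(K_S,J_{\rm tors})\to H^1(K_S,J)$ is injective. So $m_1\widetilde\tau$ vanishes on the inertia groups of all the divisors $S$.

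Take $U$ and $e$ from Lemma \ref{topology}. If $S$ meets $U$, its inertia groups act trivially on $J_{\rm tors}$, so a cocycle representing $m_1\widetilde\tau$ is zero on them. By purity of the branch locus, $m_1\widetilde\tau$ comes from $H^1(U,\Lambda_J\otimes\Q/\Z)$. It vanishes on $\gamma$, so it lifts to the relative group in the exact sequence
$$H^1(U,\gamma;\Lambda_J\otimes\Q)\to H^1(U,\gamma;\Lambda_J\otimes\Q/\Z)\to H^2(U,\gamma;\Lambda_J)_{\rm tors}.$$
With $m=em_1$ we obtain $m\tau=\overline{c_1}$ for a class $c_1\in H^1(U,\Lambda_J\otimes\Q)$ vanishing on $\gamma$.

The isogenous variety $G$ also extends over $U$. Apply Theorem \ref{twist} to $c=\pm\phi_a^{-1}(c_1)/m$. Twisting by $\overline c$ leaves $J$ and the Galois action on $\NS(F)$ unchanged, and it changes $\tau$ by $\phi_a(\overline c)$ up to sign. With the appropriate sign, $\tau'=\tau-\overline{c_1/m}$. Hence $m\tau'=0$.
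\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{main3}}
If $X_\eta$ has a closed point of degree at most $r$, then $r!\,m_0\tau=0$ by Lemma \ref{period}(1) and corestriction. So (1) follows from Theorem \ref{bounded}. For (2), apply Theorem \ref{bounded} to the twist given by Theorem \ref{reduce}. The last assertion follows from that of Theorem \ref{twist}. \qed

\subsection{Minimal models with fixed Iitaka volume}
\begin{lem}\label{base}
There are $r$ and $\epsilon$, depending only on $d,\Phi,u,v$, such that the Iitaka fibration of every member of $\cN$ is a $(d,r,\epsilon,u)$-fibration satisfying the multiplicity assumption of Theorem \ref{main3}(2).
\end{lem}
\begin{proof}
By \cite[Lemma 2.48]{Bir19}, $(F,B_F)$ is $\epsilon_0$-lc for a fixed $\epsilon_0>0$. It is log bounded by Theorem \ref{birkar}(1).

We claim that there is an adjunction formula $K_X+B\sim_\R f^*(K_Z+B_Z+M_Z)$ in which the moduli part, on a resolution, is a combination of nef Cartier divisors with coefficients in a fixed finite subset of $\R^{\geq0}$. This is \cite[Theorem 3.3]{ZhM}, except that there an effective polarization on $X$ is assumed. That polarization is needed at two points, both in Step 1 of the proof of \cite[Theorem 3.2]{ZhM}. The first is to bound the general fiber, which we have just done. The second is to bound the index of the moduli part when the coefficients are rational with fixed denominators. For log bounded klt fibers this is the theorem of Fujino and Mori \cite[Theorem 3.1]{FM00}, \cite[Section 5]{Flo14}, because the associated cyclic covers have resolutions with bounded middle Betti number. (See \cite[Theorem 1.6]{HLS} for a version with no boundedness assumption.) This proves the claim.

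The coefficients of $B_Z$ lie in a fixed DCC set, and $L=K_Z+B_Z+M_Z$ is ample of volume $v$. By \cite[Theorem 1.5]{Bir21a}, $(Z,B_Z+M_Z)$ is generalized $\delta$-lc for a fixed $\delta>0$. By the definition of $B_Z$, all multiplicities over codimension one points of $Z$ are at most $1/\delta$. Moreover $(X,B)$ is $\min\{\epsilon_0,\delta\}$-lc, as in \cite[Section 4]{ZhM}. Finally, \cite[Theorem 1.4]{Bir21a} bounds the generalized pair on $Z$. This gives a very ample $H$ of bounded degree with $H-L$ pseudo-effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{cor}]
The theorem follows from Lemma \ref{base} and Theorem \ref{main3}(2).

The twists we constructed are homeomorphic to $(X,\Supp B)$. Indeed, a partition of unity writes $\xi_{ij}$ as a coboundary with continuous coefficients on $Z$, and the exponentials of this cochain glue to a homeomorphism. A bounded family of couples has finitely many homeomorphism types \cite{Ver76}. Its smooth members lie in finitely many smooth projective families over connected bases. The corollary follows.
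\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion follows from Lemma \ref{base} and Theorem \ref{main3}(1).

A pair as in Conjecture \ref{conj} lies in $\cN$, with $N=A|_F$. The divisor $A_{\rm red}|_{X_\eta}$ is defined over $K$ and has bounded volume. By Theorem \ref{birkar}(2), a bounded multiple of it defines a birational map. Intersecting $n$ general members of the free part, on a resolution, gives a closed point of $X_\eta$ of bounded degree. So the first assertion applies.
\end{proof}

\end{document}
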